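\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{remark}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\an}{\mathfrak{a}_n}
\newcommand{\sll}{\mathfrak{sl}}
\newcommand{\gl}{\mathfrak{gl}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}

\title[Geometry on compact complex surfaces]{Locally homogeneous structures on compact complex surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We complete the classification of holomorphic locally homogeneous structures on compact complex surfaces. Every complex homogeneous model surface, with connected or disconnected group, reduces to one of four kinds. We write out all structures of the three kinds other than the projective one, without passing to finite coverings. We also determine which compact complex surfaces carry a holomorphic Cartan geometry, flat or not.
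\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Lie's list of transitive group actions on complex surfaces contains two ``exotic'' families, $G_D$ and $G'_D$. McKay \cite{McKay} proved that a compact complex surface with a structure modelled on one of them is finitely covered by a torus or a primary Kodaira surface, and he found the structures on those two kinds of surface. This was one step in the programme, set out in \cite{MP}, of classifying the structures for all models. We carry out that programme, and we do so on the surface itself rather than on a covering.

\begin{theorem}\label{thm:main}
Let $(G,X)$ be any complex homogeneous surface, with $G$ possibly disconnected. There is a model $(\hat G,\hat X)$, of one of the four kinds below, such that every holomorphic $(G,X)$-structure induces a $(\hat G,\hat X)$-structure. On a compact complex surface $S$, the structures of these kinds are as follows.
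\begin{enumerate}
\item \emph{Exotic surfaces with rotations, $(G_D^R,\C^2)$.} Then $S$ is a torus, a bielliptic surface or a Kodaira surface. Theorem~\ref{thm:exotic} lists the structures.
\item \emph{The total space of $\OO(n)\to\PP^1$, $n\ge1$.} Then $S$ is a torus, a bielliptic surface, or a non-K\"ahler surface with $c_2=0$. Each of these has such a structure for all large $n$ and, Hopf surfaces apart, for all $n\ge 1$. Theorem~\ref{thm:On} lists the structures.
\item \emph{The quadric $\PP^1\times\PP^1$.} Theorem~\ref{thm:quadric} lists the structures.
\item \emph{The projective plane.} These structures were classified by Klingler \cite{Klingler}.
\end{enumerate}
\end{theorem}

The $(G,X)$-structures themselves are recovered from these lists by lifting developing maps (remark~\ref{rem:lift}). The list of surfaces does not grow if we allow curvature.

\begin{theorem}\label{thm:cartan}
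For a compact complex surface $S$, the following are equivalent.
\begin{enumerate}
\item $S$ has a holomorphic Cartan geometry, for some model.
\item $S$ has a holomorphic locally homogeneous structure, for some model.
\item $S$ is $\PP^2$; or a quotient of the ball; or a quotient of a product of two simply connected Riemann surfaces by a group preserving the pair of product foliations; or a non-K\"ahler surface with $c_2=0$.
\end{enumerate}
\end{theorem}

Biswas and Dumitrescu \cite{BDsurvey} conjectured that (1) implies (2), with the same model and an injective developing map. In general the model has to change (remark~\ref{rem:conj}).

Several cases were known. For the projective plane see \cite{IKO,KO,Klingler}. The surfaces with a quadric structure were found by Kobayashi and Ochiai \cite{KOquadric}, and theorem~\ref{thm:quadric} is mostly a consequence of a theorem of Beauville \cite{Beauville}. Structures on ruled surfaces are treated in \cite{McKayRuled}. Structures on tori are translation invariant \cite{DM,BDtori}, and Inoue surfaces have a unique birational structure \cite{Zhao}. McKay and Pokrovskiy \cite{MP} studied $\OO(n)$-structures on primary Hopf surfaces (see remark~\ref{rem:MP}), and there are analogues in higher dimension \cite{Boureau,Madera}.

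Our computation in section~\ref{sec:tri} extends the method of \cite{McKay}. The main new steps concern $\OO(n)$. Such a structure has a nonsingular foliation with a transverse projective structure and a leafwise affine structure, objects studied separately in \cite{FMP} and \cite{DG}. Brunella's classification \cite{Brunella} allows this foliation to be turbulent, and we exclude that in section~\ref{sec:fol}. On Hopf surfaces we extend the model Lie algebra across the origin of $\C^2$.

\section{Definitions}

\subsection{Structures and developing maps}
Everything is holomorphic, and surfaces are connected. A \emph{model} $(G,X)$ is a complex surface $X$ with a faithful transitive action of a complex Lie group $G$ with countably many components. We write $\tilde S$ for the universal covering space of a surface $S$ and $\Gamma$ for the deck group.

A $(G,X)$-\emph{structure} on $S$ is given by a \emph{developing map}: a local biholomorphism $\delta\colon\tilde S\to X$ with $\delta\circ\gamma=h(\gamma)\circ\delta$ for a \emph{holonomy} morphism $h\colon\Gamma\to G$. Two developing maps give the same structure exactly when they differ by an element of $G$. Since $\delta$ determines $h$, we list only developing maps.

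A \emph{Cartan geometry} with model $X=G/H$ is a principal $H$-bundle with an $H$-equivariant $\g$-valued coframe which restricts to the Maurer--Cartan form on the fibers. The flat ones are the $(G,X)$-structures \cite{Sharpe}.

\subsection{Inducing morphisms}
An \emph{inducing morphism} $(G_0,X_0)\to(G_1,X_1)$ is a Lie group morphism $G_0\to G_1$ together with an equivariant local biholomorphism $X_0\to X_1$. It turns structures, and Cartan geometries, with the first model into ones with the second.

Let $\tilde G$ be the group of all lifts to $\tilde X$ of elements of $G$. The models $(G,X)$ and $(\tilde G,\tilde X)$ have the same Lie algebra and the same stabilizer. So they have the same structures and the same Cartan geometries.

\subsection{The groups $G_D^R$}
Let $D=\sum n_j[\lambda_j]$ be a nonzero effective divisor on $\C$. Put $L_D=\prod(\partial_z-\lambda_j)^{n_j}$, and let $V_D$ be its kernel, spanned by the $z^ke^{\lambda_jz}$ with $k<n_j$. Write
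\[
c_*D=\sum n_j[c\lambda_j],\qquad D_\lambda=\sum n_j[\lambda_j-\lambda].
\]
Then $V_{c_*D}=\{f(cz):f\in V_D\}$ and $V_{D_\lambda}=e^{-\lambda z}V_D$. Let $R\subset\C^\times$ be a finite group with $\omega_*D=D$ for all $\omega\in R$. The group $G_D^R$ consists of the maps
\[
(z,w)\mapsto(\omega z+b,\ \mu w+f(z)),\qquad \omega\in R,\ b\in\C,\ \mu\in\C^\times,\ f\in V_D.
\]
The groups of \cite{McKay} are $G'_D$, given by $\omega=1$, and $G_D$, given by $\omega=\mu=1$. Their Lie algebras are $\g'_D$ and $\g_D$.

\subsection{The groups $A_n$}
Let $P_n$ be the space of polynomials of degree at most $n$. In the usual coordinates over $z\neq\infty$, the group $A_n$ acts on $\OO(n)$ by
\[
(z,w)\mapsto\bigl(\psi(z),\ \mu\,\psi'(z)^{n/2}(w+p(z))\bigr),\qquad\psi\in\PGL_2,\ \mu\in\C^\times,\ p\in P_n.
\]
The sign of the square root is absorbed in $\mu$, and $\mu^2$ is a character of $A_n$. The Lie algebra $\an$ consists of the vector fields
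\begin{equation}\label{eq:an}
q(z)\partial_z+\bigl(\tfrac n2q'(z)w+\kappa w+p(z)\bigr)\partial_w,\qquad q\in P_2,\ \kappa\in\C,\ p\in P_n.
\end{equation}
An \emph{$\OO(n)$-structure} is an $(A_n,\OO(n))$-structure with $n\ge1$. The map
\[
\rho\colon\C^2\setminus0\to\OO(n),\qquad\rho(x,y)=(x/y,\,y^{-n})
\]
is an $n$-fold covering of the complement of the zero section. It is equivariant for a morphism from $\GL_2$ onto the stabilizer of that section.

Both $G_D^R$ and $A_n$ preserve the foliation $dz=0$. So each of their structures has a nonsingular foliation $\F$.

Suppose that $\tilde S=U\times U'$ with coordinates $(s,t)$, where $U,U'\subset\C$ are simply connected, and that each $\gamma\in\Gamma$ acts on $s$ by a M\"obius map $\bar\gamma$. If $z\colon U\to\PP^1$ is a local biholomorphism, then $z'(s)^{n/2}$ trivializes $z^*\OO(n)$, even at the poles of $z$. By the chain rule, the developing maps of the $\OO(n)$-structures with foliation $ds=0$ are the maps
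\begin{equation}\label{eq:dev}
\delta=\bigl(z(s),\ z'(s)^{n/2}\,W(s,t)\bigr)
\end{equation}
for which the Schwarzian $\{z,s\}\,ds^2$ is $\Gamma$-invariant, $W_t$ is nowhere zero, and for each $\gamma$
\begin{equation}\label{eq:W}
W\circ\gamma=\mu\,(\bar\gamma')^{n/2}(W+f)\quad\text{with }\mu\in\C^\times,\ f\in V_z:=\{(z')^{-n/2}p(z):p\in P_n\}.
\end{equation}
The structure amounts to the Schwarzian together with the set $\C^\times W+V_z$.

\subsection{Triangular surfaces}
We call tori, bielliptic surfaces, Kodaira surfaces and Inoue surfaces \emph{triangular}. Each has coordinates $(s,t)$ which identify $\tilde S$ with $\C^2$, $\HH\times\C$ or $\C\times\HH$, and in which
\begin{equation}\label{eq:tri}
\gamma(s,t)=(\zeta s+b,\ \epsilon t+\alpha s+\beta).
\end{equation}
The coefficients depend on $\gamma$, and $\zeta,\epsilon$ are characters of $\Gamma$. Let $\Gamma_0$ be the subgroup where $\zeta=\epsilon=1$. The commutator of $\gamma_1,\gamma_2\in\Gamma_0$ is the translation of $t$ by $\alpha_1b_2-\alpha_2b_1$. The type is \emph{diagonal} if $\alpha=0$ on $\Gamma$, and \emph{Heisenberg} if $\Gamma_0$ is not abelian. The classical descriptions \cite{BHPV,Inoue,Wall} give the following table.

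\begin{center}
\begin{tabular}{lll}
\toprule
surface & type & characters\\
\midrule
torus & diagonal & both trivial\\
bielliptic & diagonal & one trivial, one nontrivial of finite order\\
primary Kodaira & Heisenberg & both trivial\\
secondary Kodaira & Heisenberg & $\epsilon$ trivial, $\zeta$ nontrivial of finite order\\
Inoue $S_M$ & diagonal & $|\zeta|>1>|\epsilon|$ on some $\gamma$\\
Inoue $S^\pm$ & Heisenberg & $|\zeta|>1=|\epsilon|$ on some $\gamma$\\
\bottomrule
\end{tabular}
\end{center}

We recall why secondary Kodaira surfaces fit. Let $\Gamma'\subset\Gamma$ be the normal subgroup of a primary covering, in the form \eqref{eq:tri}. Each $\gamma$ preserves $ds$ and $ds\wedge dt$ up to constants, so $\gamma=(\zeta s+b,\epsilon t+\phi(s))$. As $\gamma$ normalizes $\Gamma'$, the function $\phi''$ is doubly periodic, so constant. The finite group $\Gamma/\Gamma'$ therefore acts, by $\epsilon^{-1}\gamma^*$, on the affine line of functions $t+ks^2$ modulo affine functions of $s$. Take a fixed point as the new $t$. The commutator is an alternating form on the lattice of translations of $s$. Conjugation by $\gamma$ multiplies it by $\epsilon$ and rotates the lattice, so $\epsilon=1$.

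On a torus we allow any linear coordinates. On a bielliptic surface or $S_M$ we allow $s$ and $t$ to be exchanged. The resulting foliations $ds=0$ are the \emph{standard} foliations. A torus has a $\PP^1$ of them, a bielliptic surface or $S_M$ has two, and the other triangular surfaces have one. We fix coordinates $(s,t)$ once and for all for each standard foliation.

\begin{definition}
Suppose that $\zeta_*D=D$ for all $\gamma\in\Gamma$. The \emph{normal forms} for $D$ are the following functions on $\tilde S$.
\begin{itemize}
\item[(I)] $W=e^{\lambda s}(t+ks^m)$. Here $\lambda$ has multiplicity $m\ge1$ in $D$, with $m\ge2$ in the Heisenberg type, and $(\zeta-1)\lambda=(\zeta^m-\epsilon)k=0$ on $\Gamma$.
\item[(II)] $W=e^{\lambda s+\kappa t}$ with $\kappa\ne0$. Here the type is diagonal, and $\epsilon=1$ and $(\zeta-1)\lambda=0$ on $\Gamma$.
\end{itemize}
\end{definition}

\section{Statements of the theorems}

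In the next three theorems, $S$ is a compact complex surface.

\begin{theorem}\label{thm:exotic}
If $S$ has a $(G_D^R,\C^2)$-structure, then $S$ is a torus, a bielliptic surface or a Kodaira surface. The structures correspond bijectively to the choices of a standard foliation with $\zeta(\Gamma)\subset R$, a number $c\in\C^\times/R$, and a normal form $W$ for $c_*D$. The developing map is $(cs,W)$.

If $S$ has a $(G_D,\C^2)$-structure, then $S$ is a torus or a primary Kodaira surface. The developing maps are $(cs,a(t+ks^m))$ with $a,c\in\C^\times$ and $k\in\C$. Here $m$ is the multiplicity of $0$ in $D$, which must be at least $1$ on a torus and at least $2$ on a Kodaira surface.
\end{theorem}

So tori and bielliptic surfaces always have $(G_D^R,\C^2)$-structures. A primary Kodaira surface has one exactly when $D$ has a multiple point. A secondary one has one exactly when $0$ is a multiple point of $D$ and $\zeta(\Gamma)\subset R$.

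\begin{theorem}\label{thm:On}
For $n\ge1$, the $\OO(n)$-structures on compact complex surfaces are exactly the following.
\begin{enumerate}
\item $S$ is triangular and $\F$ is standard. Either $\delta=(s,W)$, with $W$ a normal form for $(n+1)[0]$; or $\zeta^2=1$ on $\Gamma$ and
\[
\delta=(e^{cs},e^{ncs/2}W),\qquad c\in\C^\times/\pm1,
\]
with $W$ a normal form for $\sum_{j=0}^n[(j-\frac n2)c]$. Different choices give different structures.
\item $S$ is properly elliptic with $c_2=0$ and $b_1$ odd, and $\delta$ is as in example~\ref{ex:ell}. The structures form an affine space of dimension $4g-3+r$, where $g$ is the genus of the base curve and $r$ is the number of multiple fibers.
\item $S$ is a Hopf surface, and $\delta$ is as in example~\ref{ex:hopf}(a) or (b).
\end{enumerate}
\end{theorem}

So on a Kodaira surface the developing maps are $(s,t+ks^{n+1})$, with $k=0$ unless $\zeta^{n+1}=1$ on $\Gamma$. For each $n$, an Inoue surface $S_M$ has exactly two structures and $S^\pm$ has exactly one.

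\begin{theorem}\label{thm:quadric}
Let $Q=\PP^1\times\PP^1$. The $(\Aut Q,Q)$-structures on compact complex surfaces are exactly the following.
\begin{enumerate}
\item $\tilde S=U\times U'$ with $U,U'\in\{\PP^1,\C,\HH\}$, the group $\Gamma$ preserves the pair of product foliations, and $\delta=(z(s),w(t))$, where $\{z,s\}\,ds^2+\{w,t\}\,dt^2$ is holomorphic and $\Gamma$-invariant.
\item $S$ is a Hopf surface, and $\delta$ is as in example~\ref{ex:hopf}(c).
\end{enumerate}
\end{theorem}

\section{$G_D^R$ and $A_n$ on triangular surfaces}\label{sec:tri}

\begin{lemma}\label{lem:liouville}
Let $S$ be triangular. Every $\Gamma_0$-invariant holomorphic function on $\tilde S$ is constant. Every $\Gamma_0$-invariant holomorphic $1$-form is $\lambda\,ds+\kappa\,dt$ with $\lambda,\kappa$ constant, and $\kappa=0$ in the Heisenberg type.
\end{lemma}
\begin{proof}
Except on Inoue surfaces, $\Gamma_0\backslash\tilde S$ is compact, so invariant functions are constant. On an Inoue surface, with $s\in\HH$, the group $\Gamma_0$ acts cocompactly on each hypersurface $\operatorname{Im}s=\text{constant}$, and its coefficients $b$ are dense in $\mathbb R$ \cite{Inoue}. An invariant function is therefore bounded in $t$, so independent of $t$. It then has a dense set of real periods, so is constant.

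Let $u\,ds+\kappa\,dt$ be invariant. Then $\kappa$ is invariant, so constant, and $u\circ\gamma=u-\kappa\alpha$. In the diagonal type $u$ is constant. In the Heisenberg type $u_t$ is invariant, so constant. It vanishes, because $u$ is invariant under a nontrivial commutator. Now $u_s$ is a constant $c$, and $cb+\kappa\alpha=0$ on $\Gamma_0$. Some $\alpha_1b_2-\alpha_2b_1$ is nonzero, so $c=\kappa=0$.
\end{proof}

\begin{example}\label{ex:normal}
A normal form of kind (I) satisfies
\[
W\circ\gamma=\epsilon e^{\lambda b}W+e^{\lambda(s+b)}\bigl(\alpha s+\beta+k(\zeta s+b)^m-k\epsilon s^m\bigr),
\]
and the last factor has degree less than $m$. One of kind (II) satisfies $W\circ\gamma=e^{\lambda b+\kappa\beta}W$. In both cases $W_t$ is nowhere zero and
\begin{equation}\label{eq:lin}
W\circ\gamma\in\C^\times W+V_D\qquad\text{for all }\gamma\in\Gamma,
\end{equation}
where $V_D$ is regarded as a space of functions of $s$.
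\end{example}

\begin{proposition}\label{prop:normal}
Suppose that $\zeta_*D=D$ on $\Gamma$. Let $W$ be holomorphic on $\tilde S$, satisfy \eqref{eq:lin}, and have $W_t$ nowhere zero. Then $\C^\times W+V_D$ contains exactly one normal form.
\end{proposition}
\begin{proof}
Each $\gamma$ multiplies $W_t$ by a constant, so $d\log W_t$ is $\Gamma$-invariant. By lemma~\ref{lem:liouville} it equals $\lambda\,ds+\kappa\,dt$, and $\kappa\alpha=0$. Invariance gives $(\zeta-1)\lambda=(\epsilon-1)\kappa=0$ on $\Gamma$.

Suppose that $\kappa\neq0$, so that the type is diagonal. After scaling, $W=e^{\lambda s+\kappa t}+B(s)$. For $\gamma\in\Gamma_0$, condition \eqref{eq:lin} says that $B(s+b)-e^{\lambda b+\kappa\beta}B(s)\in V_D$. Hence $e^{-\lambda s-\kappa t}L_DB$ is $\Gamma_0$-invariant, so constant. As $L_DB$ does not depend on $t$, it vanishes. So $B\in V_D$, and we have kind (II).

Suppose that $\kappa=0$. After scaling, $W=e^{\lambda s}(t+B(s))$, and \eqref{eq:lin} says that
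\begin{equation}\label{eq:B}
B(\zeta s+b)-\epsilon B(s)+\alpha s+\beta\in V_{D_\lambda}.
\end{equation}
Applying $\partial_s^2L_{D_\lambda}$ shows that $\partial_s^2L_{D_\lambda}B$ is $\Gamma_0$-invariant, so constant. Thus $B\in V_{D_\lambda+3[0]}$. Let $m\geq0$ be the multiplicity of $\lambda$ in $D$. Subtracting an element of $V_D$ from $W$, we arrange that
\[
B=s^m(k+k_1s+k_2s^2).
\]
Now \eqref{eq:B} says that its left side is a polynomial of degree less than $m$. There are three cases.
\begin{itemize}
\item If $m=0$, then $t+B(s)$ is a nonconstant $\Gamma_0$-invariant function, which is impossible.
\item If $m=1$, then $dt+dB$ is $\Gamma_0$-invariant. So the type is diagonal and $B'$ is constant.
\item If $m\ge2$, then $B^{(m)}$ is $\Gamma_0$-invariant, so constant.
\end{itemize}
Therefore $B=ks^m$. The coefficient of $s^m$ in \eqref{eq:B} gives $(\zeta^m-\epsilon)k=0$, and we have kind (I).

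For uniqueness, $d\log W_t$ determines $\lambda$ and $\kappa$. The number $k$ is determined because $s^me^{\lambda s}\notin V_D$.
\end{proof}

\begin{proposition}\label{prop:tri}
On a triangular surface, the $(G_D^R,\C^2)$-structures, $(G_D,\C^2)$-structures and $\OO(n)$-structures with standard foliation are those of theorems~\ref{thm:exotic} and~\ref{thm:On}(1).
\end{proposition}
\begin{proof}
For $G_D^R$, write $\delta=(z(s),W)$. The function $(z')^{|R|}$ is $\Gamma_0$-invariant, so $z=cs$ after a translation. Then $\delta$ is equivariant exactly when $\zeta(\Gamma)\subset R$ and $W$ satisfies \eqref{eq:lin} for $c_*D$. In particular $S$ is not an Inoue surface. Apply example~\ref{ex:normal} and proposition~\ref{prop:normal}.

For $G_D$, we get $\delta=(cs,aW)$ with $W$ a normal form, and we need $\zeta=1$ and the multiplier of $W$ in example~\ref{ex:normal} to be $1$. A nonzero complex linear form cannot take only imaginary values on a real spanning set. This excludes kind (II), and forces $\lambda=0$ in kind (I). Then $\epsilon=1$, so $S$ is a torus or a primary Kodaira surface.

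For $\OO(n)$, use \eqref{eq:dev}. The Schwarzian $\{z,s\}$ is $\Gamma_0$-invariant, so is a constant $-c^2/2$, with $\zeta^2c^2=c^2$. After a M\"obius map, $z=s$ or $z=e^{cs}$. Then $V_z=V_D$, for $D=(n+1)[0]$ or $D=\sum_j[(j-\frac n2)c]$ respectively, and \eqref{eq:W} becomes \eqref{eq:lin}. Apply example~\ref{ex:normal} and proposition~\ref{prop:normal} again.
\end{proof}

\section{$A_n$ on properly elliptic surfaces}\label{sec:ell}

We use the following standard facts \cite[V.5]{BHPV}, \cite{Wall}. Let $S'\to C$ be a principal bundle with group $E=\C/\Lambda$ over a compact curve of positive genus. Its universal covering space is $\tilde C\times\C$, with coordinates $(s,t)$, and $E$ acts by translating $t$. The surface $S'$ is K\"ahler if and only if $b_1$ is even, if and only if the bundle has a holomorphic connection. In genus one this means that $S'$ is a torus.

A holomorphic $1$-form on $S'$ is closed, and is constant on $\partial_t$. So if $b_1$ is odd, all such forms come from $C$.

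Now let $S$ be properly elliptic (Kodaira dimension one) with $c_2=0$. It has a finite normal unramified covering $S'=\Gamma'\backslash(\HH\times\C)$ of this kind, with $C$ of genus at least $2$. Each $\gamma\in\Gamma$ has the form $(\bar\gamma s,\epsilon t+\phi(s))$, with $\epsilon$ constant and equal to $1$ on $\Gamma'$. Consider the condition, on a holomorphic function $\tau$ on $\tilde S$, that
\begin{equation}\label{eq:tau}
\tau\circ\gamma-\tau-\log\bar\gamma'\quad\text{is constant for each }\gamma.
\end{equation}

\begin{lemma}\label{lem:tau}
If $b_1(S)$ is even, we can choose $t$ so that every $\phi$ is constant, and \eqref{eq:tau} has no solution. If $b_1(S)$ is odd, it has solutions. For these, $\tau_t$ is a nonzero constant, and the forms $d\tau$ make up an affine space over the $\Gamma$-invariant $1$-forms on $\HH$.
\end{lemma}
\begin{proof}
For a solution, even one valid only on $\Gamma'$, the function $\tau_t$ is $\Gamma'$-invariant, so constant. If it were zero, $e^\tau\partial_s$ would be a nowhere zero section of $TC$ twisted by a flat line bundle. That is impossible in genus at least $2$.

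Suppose that $b_1$ is even. Take a connection form $\theta$ on $S'$, and average $\epsilon^{-1}\gamma^*\theta$ over $\Gamma/\Gamma'$. Choose $t$ so that the average is $dt$. Then every $\phi$ is constant. A solution $\tau$ would give a solution $\tau-\tau_t\,t$ on $\Gamma'$ independent of $t$, which we have excluded.

Suppose that $b_1$ is odd. On $\Gamma'/\Lambda=\pi_1(C)$, both $d\phi$ and $d\log\bar\gamma'$ are cocycles with values in $\Omega^1(\HH)$. Since $\HH$ is Stein, their classes lie in $H^1(C,K_C)\cong\C$. The first class is nonzero, because there is no connection. So the second is a multiple $\kappa$ of the first. This gives a closed form $\theta=\kappa\,dt+u(s)\,ds$ which is fixed by $\Gamma'$ under the affine action
\[
\theta\mapsto\gamma^*\theta-d\log\bar\gamma'.
\]
Its average over $\Gamma/\Gamma'$ is fixed by $\Gamma$, and is the differential of a solution. Two such differentials differ by a holomorphic $1$-form on $S$, and these come from $\HH$.
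\end{proof}

\begin{example}\label{ex:ell}
Let $b_1(S)$ be odd. Take a local biholomorphism $z\colon\HH\to\PP^1$ with $\Gamma$-invariant Schwarzian, and a solution $\tau$ of \eqref{eq:tau}. Then $W=e^{n\tau/2}$ satisfies \eqref{eq:W} with $f=0$. So
\[
\delta=\bigl(z(s),\ (z'(s)e^\tau)^{n/2}\bigr)
\]
develops an $\OO(n)$-structure. It determines, and is determined by, the Schwarzian and $d\tau=\frac2n\,d\log W_t$. Invariant quadratic differentials and $1$-forms on $\HH$ form spaces of dimensions $3g-3+r$ and $g$, so there are $4g-3+r$ parameters. The map $\delta$ lifts through $\rho$, so these structures are induced by affine structures, which are known from \cite{IKO,Klingler}.
\end{example}

\begin{proposition}\label{prop:ell}
Suppose that $S$ has an $\OO(n)$-structure whose foliation is the elliptic fibration. Then $b_1(S)$ is odd and the structure is one of those in example~\ref{ex:ell}.
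\end{proposition}
\begin{proof}
Use \eqref{eq:dev}. On $\Gamma'$ we have $W_t\circ\gamma=\mu(\bar\gamma')^{n/2}W_t$. So $\partial_t\log W_t$ is $\Gamma'$-invariant, and is a constant $\kappa$. If $\kappa=0$, then $W_t^2$ is a nowhere zero section of $TC^{\otimes n}$ twisted by a flat line bundle, which is impossible. Hence
\[
W=e^{\kappa t}A(s)+B(s),
\]
with $A$ nowhere zero.

Pick $\ell\in\Lambda$ with $e^{\kappa\ell}\ne1$. For translation by $\ell$, equation \eqref{eq:W} gives $\mu=e^{\kappa\ell}$ and $(1-\mu)B\in V_z$. So we can take $B=0$. Now $W$ omits the value $0$, and takes every other value on each line $s=\text{constant}$. Since $W\circ\gamma$ also omits $0$, we have $f=0$ in \eqref{eq:W} for every $\gamma\in\Gamma$. Thus $\tau=\frac2n\log W$ solves \eqref{eq:tau}, and lemma~\ref{lem:tau} shows that $b_1$ is odd.
\end{proof}

\section{Hopf surfaces}

A Hopf surface is a compact quotient $\Gamma\backslash(\C^2\setminus0)$. The group $\Gamma$ acts on $\C^2$ fixing $0$, and it contains a central contraction $F$ which generates a subgroup of finite index \cite{Kodaira}.

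\begin{example}\label{ex:hopf}
Let $(x,y)$ be global holomorphic coordinates on $\C^2$, centred at $0$.
\begin{itemize}
\item[(a)] If $\Gamma$ is linear in these coordinates, then $\delta=\rho(x,y)$ develops an $\OO(n)$-structure.
\item[(b)] If $\Gamma$ consists of maps $(ax,\mu y+p(x))$ with $p\in P_n$, then $\delta=(x,y)$ develops an $\OO(n)$-structure.
\item[(c)] If $\Gamma$ consists of diagonal and antidiagonal linear maps, then $\delta=(x,y)$ develops an $(\Aut Q,Q)$-structure.
\end{itemize}
Put $F$ in Poincar\'e--Dulac normal form. Maps commuting with $F$ then contain only resonant monomials. So either $\Gamma$ is linear, or it consists of maps $(ax,\mu y+cx^m)$ for a fixed $m$. Hence every Hopf surface has an $\OO(n)$-structure for all large $n$.
\end{example}

\begin{proposition}\label{prop:hopf}
Every $\OO(n)$-structure and every $(\Aut Q,Q)$-structure on a Hopf surface is one of those in example~\ref{ex:hopf}.
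\end{proposition}
\begin{proof}
Pull back the Lie algebra $\g$ of the model by $\delta$. By Hartogs' theorem, its vector fields extend to $\C^2$. The dimension of their span is constant along their flows, and equals $2$ away from the origin. So either they span $T_0\C^2$, or they all vanish at $0$.

\emph{Suppose that they span.} Take $v\in\g$ whose pullback is nonzero at $0$, and let $\phi$ be the flow of that pullback for a small time $\varepsilon>0$. Near $0$ we have
\[
\delta=\exp(-\varepsilon v)\circ\delta\circ\phi
\]
at the points whose trajectories miss $0$, and these are dense. The right side is a local biholomorphism at $0$, so $\delta$ extends to a local biholomorphism on $\C^2$. As $\delta\circ F^k=h(F)^k\circ\delta$ and $F$ is a contraction, $\delta$ is injective. Its image is the basin of the attracting fixed point $\delta(0)$ of $h(F)$.

For $\OO(n)$, conjugate so that $\delta(0)=(0,0)$ and $h(F)=(az,\mu w+p(z))$, with $|a|,|\mu|<1$. For $Q$, conjugate so that $h(F^2)$ is a diagonal linear contraction. In both cases the basin is the affine chart $\C^2$. The group $h(\Gamma)$ preserves this chart and its origin. Taking $\delta$ as coordinates, we get (b) or (c).

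\emph{Suppose that they all vanish at $0$.} A semisimple Lie algebra of holomorphic vector fields is linearizable near a common zero \cite{GS}. This excludes $Q$, because $\sll_2\oplus\sll_2$ does not embed in $\gl_2$.

For $\OO(n)$, choose coordinates $\xi=(x,y)$ near $0$ in which the $\sll_2\subset\an$ preserving the zero section acts by its standard representation. For $\xi\ne0$, the points $\delta(\xi)$ and $\rho(\xi)$ have the same isotropy algebra in $\sll_2$. So they lie in the same fiber of $\OO(n)$, off the zero section. After rescaling the coordinates, $\delta$ and $\rho$ agree at one point. By equivariance they agree on a punctured ball.

The map $T_p\colon(z,w)\mapsto(z,w+p(z))$ lifts through $\rho$ to the germ
\[
\hat T_p(\xi)=\bigl(1+y^np(x/y)\bigr)^{-1/n}\xi,
\]
which is tangent to the identity. Every element of $A_n$ is some $T_p$ composed with the image of an element of $\GL_2$. Hence $F=\hat T_p\circ g$ near $0$, for some $p$, with $g=F'(0)$.

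The eigenvalues of $g$ have modulus less than $1$, so $g$ fixes no nonzero form of degree $n$. Therefore $h(F)$, which acts affinely on the sections of $\OO(n)$, preserves exactly one section $w=p_0(z)$. Compose $\delta$ with $T_{-p_0}$, and the coordinates with $\hat T_{-p_0}$. We still have $\delta=\rho$, and the invariant section is now the zero section. Since $F$ is central, all of $h(\Gamma)$ preserves it. So $\Gamma$ is linear near $0$. The formula $\xi=g^{-k}\circ\xi\circ F^k$ extends the coordinates to a biholomorphism of $\C^2$, and we get (a).
\end{proof}

\begin{remark}\label{rem:MP}
On primary Hopf surfaces, (a) and (b) go back to \cite{MP}. The arXiv version of that paper also reports ``hyperresonant'' families of structures with arbitrarily many parameters. Proposition~\ref{prop:hopf} shows that there are no structures beyond (a) and (b). We use no result of \cite{MP}.
\end{remark}

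\section{The foliation of a structure}\label{sec:fol}

A Cartan geometry modelled on $(A_n,\OO(n))$ or $(G_D^R,\C^2)$ has a line subbundle $T\subset TS$ corresponding to $\partial_w$. Let $N=TS/T$. Chern classes are taken with complex coefficients.

\begin{lemma}\label{lem:surfaces}
Let $S$ be compact, with such a Cartan geometry. Then $2c_1(T)=nc_1(N)$ for the first model, and $c_1(T)=c_1(N)=0$ for the second. The surface is triangular, or Hopf, or properly elliptic with $c_2=0$.
\end{lemma}
\begin{proof}
For $A_n$, the bundle $T^2\otimes N^{-n}$ is associated to the character $\mu^2$ of the whole group. For $G_D^R$, the bundles $T$ and $N$ are associated to the characters $\mu$ and $\omega$. So these bundles have holomorphic connections. The curvature $\Omega$ of such a connection is a holomorphic $2$-form with imaginary cohomology class. Then $\int\Omega\wedge\bar\Omega=-\int\Omega\wedge\Omega=0$, so $\Omega=0$. This proves the relations.

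Bott's vanishing theorem \cite{Bott}, for the foliation tangent to $T$, gives $c_1(N)^2=0$. Hence $c_2(S)=c_1(T)c_1(N)=0$.

Let $C\subset S$ be a smooth rational curve. The Cartan connection is flat over $C$, so it develops $C$ to an immersion $f\colon C\to X$ with $f^*TX\cong TS|_C$. This is impossible if $X=\C^2$. If $X=\OO(n)$, then $f$ covers a map to $\PP^1$ of some degree $d\ge1$, and $C\cdot C+2=(n+2)d\ge3$. So no smooth rational curve has self-intersection $-1$ or $0$. Thus $S$ is minimal and is not ruled.

By the Enriques--Kodaira classification \cite{BHPV}, such a surface with $c_2=0$ is a torus, bielliptic, Kodaira, properly elliptic, or of class VII with $b_2=0$. In the last case it is a Hopf or Inoue surface \cite{Inoue,Teleman}.
\end{proof}

For $E=S$, the next lemma follows from \cite{DM}.

\begin{lemma}\label{lem:invariance}
Let a complex torus $E$ act holomorphically on a surface $S$, preserving the foliation of an $\OO(n)$-structure. Then $E$ preserves the structure.
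\end{lemma}
\begin{proof}
Compare two $\OO(n)$-structures with the same foliation, with charts $(z,w)$ and $(z_1,w_1)$. There are three successive invariants.
\begin{enumerate}
\item The Schwarzian $\{z_1,z\}\,dz^2$ is a global section of $N^{-2}$.
\item If it vanishes, choose the charts with $z_1=z$. A change of such charts multiplies $\partial w_1/\partial w$ by a constant. So $d\log(\partial w_1/\partial w)$ is a global $1$-form.
\item If this also vanishes, choose the charts with $w_1=w+B(z)$. A change of such charts replaces $B$ by $\tilde B$, where $\tilde B\circ\psi=\mu(\psi')^{n/2}(B+p)$ with $p\in P_n$. Bol's identity for M\"obius maps gives $\tilde B^{(n+1)}\circ\psi=\mu(\psi')^{-1-n/2}B^{(n+1)}$. So $B^{(n+1)}dz^{n+1}\otimes\partial_w$ is a global section of $N^{-n-1}\otimes T$.
\end{enumerate}
If all three vanish, then $B\in P_n$ and the structures coincide.

Apply this to the given structure and its pullback by $e\in E$. At a given point of $S$, the first invariant is a holomorphic function of $e$ with values in a fixed vector space, and it is zero at the identity. Since $E$ is compact and connected, it vanishes identically. The same argument then applies to the second invariant, and then to the third.
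\end{proof}

\begin{proposition}\label{prop:fol}
Let $S$ be compact.
\begin{enumerate}
\item If $S$ has a $(G_D^R,\C^2)$-structure, then $S$ is triangular and $\F$ is standard.
\item If $S$ has an $\OO(n)$-structure and is not a Hopf surface, then either $S$ is triangular and $\F$ is standard, or $S$ is properly elliptic with $c_2=0$ and $\F$ is the elliptic fibration.
\end{enumerate}
\end{proposition}
\begin{proof}
We go through the surfaces of lemma~\ref{lem:surfaces}. On a bielliptic surface, the only invariant linear foliations are the two standard ones. So, except for Inoue surfaces, we may replace $S$ by a finite covering.

(1) On a finite covering, $dz$ is a nowhere zero holomorphic $1$-form. Hopf and Inoue surfaces, and their finite coverings, have none. Suppose that $S$ is a principal elliptic bundle over a curve $C$ of genus at least $2$. Then $K_S$ is the pullback of $K_C$, while $c_1(S)=0$, so $S$ is not K\"ahler. Hence $dz$ comes from $C$ and has zeros, a contradiction. On tori and primary Kodaira surfaces, lemma~\ref{lem:liouville} shows that $dz=0$ is standard.

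(2) First let $S$ be an Inoue surface; here the claim is also contained in \cite{Brunella}. There are no curves on $S$, so $\F$ is either $ds=0$ or everywhere transverse to it. In the second case $\F$ is defined by a $\Gamma_0$-invariant form $dt-\sigma\,ds$. By lemma~\ref{lem:liouville}, the type is diagonal and $\sigma$ is constant. As $\zeta\ne\epsilon$, we have $\sigma=0$, and $\F$ is standard.

In the remaining cases we may assume that $S=E$ is a torus, or that $S\to C$ is a principal bundle with elliptic curve group $E$ and $C$ has positive genus. The action of $E$ trivializes $TS$ along each orbit. So $c_1(T)+c_1(N)=0$ on the orbit, and lemma~\ref{lem:surfaces} gives $c_1(T)=0$ there. The map from the orbit to $\PP^1$ defined by $T$ is therefore constant. This says that $E$ preserves $\F$, which settles the case of a torus.

Now suppose that $S$ is not a torus and that $\F$ is not the fibration. By lemma~\ref{lem:invariance}, $E$ preserves the structure. So $\partial_t=\delta^*v$ for some $v\in\an$, and $v$ is fixed by the holonomy. Since $\partial_t$ is not tangent to $\F$, the polynomial $q$ in the expression \eqref{eq:an} for $v$ is nonzero.

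Let $\mathfrak r=\C\,w\partial_w\oplus P_n\partial_w$ be the space of vertical fields in $\an$. Both $\mathfrak r$ and $P_n\partial_w$ are $A_n$-invariant. The map $\operatorname{ad}v$ sends $\mathfrak r$ into $P_n\partial_w$, so it has a nonzero kernel $\mathfrak k\subset\mathfrak r$. The intersection $\mathfrak k\cap P_n\partial_w$ is cut out by the first order equation
\[
qf'=(\tfrac n2q'+\kappa)f,
\]
so has dimension at most one. If the intersection is zero, then $\mathfrak k$ is a line. In either case we obtain a nonzero vertical field $v'$ which commutes with $v$ and spans a line preserved by the holonomy.

The field $\delta^*v'$ commutes with $\partial_t$, so its $\partial_s$-component has the form $a(s)\partial_s$. It is tangent to $\F$, which is not the fibration, so $a\not\equiv0$. The group $\Gamma$ rescales $a(s)\partial_s$ by a character, which is trivial on $\Lambda$ because $\Lambda$ fixes $s$. So $a(s)\partial_s$ is a nonzero section of $TC$ twisted by a flat line bundle. Therefore $C$ has genus one and $a$ has no zeros. Then $\F$ is $E$-invariant and everywhere transverse to the fibers, so it is a holomorphic connection. This makes $S$ a torus, a contradiction.
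\end{proof}

\section{Reduction to four kinds of model}

Lie's classification \cite{Lie}, \cite[Tables 1 and 2]{Olver} (see also \cite{McKayHom}) says that a finite dimensional transitive Lie algebra $\g$ of holomorphic vector fields on a surface is locally one of the following.
\begin{itemize}
\item[(a)] $\sll_3$ on $\PP^2$; $\sll_2\oplus\sll_2$ on $Q$; the diagonal $\sll_2$ on the complement of the diagonal in $Q$; $\sll_2$ or $\gl_2$ on $\C^2\setminus0$.
\item[(b)] $\sll_2\ltimes\C^2$ or $\gl_2\ltimes\C^2$ on $\C^2$.
\item[(c)] $\an$ or its derived algebra $\sll_2\ltimes P_n$, with $n\ge0$.
\item[(d)] $\g_D$ or $\g'_D$.
\item[(e)] $\g_{k[0]}$ with $k\ge1$, extended by $z\partial_z+aw\partial_w$, or by $z\partial_z+(kw+z^k)\partial_w$, or by both $z\partial_z$ and $w\partial_w$.
\end{itemize}

\begin{proposition}\label{prop:models}
For every model $(G,X)$, there is an inducing morphism from $(\tilde G,\tilde X)$ to one of
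\[
(G_D^R,\C^2),\qquad(A_n,\OO(n))\text{ with }n\ge1,\qquad(\Aut Q,Q),\qquad(\PGL_3,\PP^2).
\]
\end{proposition}
\begin{proof}
For each $\g$ above we will find a model $(\hat G,\hat X)$ of these kinds such that every local biholomorphism $\phi$ normalizing $\g$ is locally an element of $\hat G$. This suffices. The charts on $X$ which put the Lie algebra of $G$ in normal form then make up a $G$-invariant $(\hat G,\hat X)$-structure, and its developing map is the required morphism.

Such a $\phi$ also normalizes the derived algebra and the nilradical of $\g$. The nilradical is $\g_{[0]}$ in (b), and $\g_{k[0]}$ in (e). So we need only treat the semisimple algebras in (a), the algebras $\sll_2\ltimes P_n$, and (d).

\emph{The semisimple algebras.} The outer automorphisms of $\sll_3$ do not preserve the conjugacy class of the isotropy algebra, so are not induced by $\phi$. All other automorphisms of the four algebras are induced by $\PGL_3$, $\Aut Q$, $\Aut Q$ and $\GL_2\subset\PGL_3$ respectively. So we may assume that $\phi$ fixes every field in $\g$. It is then determined by the image of one point, which must have the same isotropy algebra. Hence $\phi$ is the identity in the first two cases, the identity or the exchange of factors in the third, and a scalar in the fourth.

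\emph{The other algebras.} If $\g=\g_{[0]}$, the algebra of translations, then $\phi$ is affine. Otherwise the radical of $\sll_2\ltimes P_n$, or the derived algebra in (d), is a nonzero space of fields $f(z)\partial_w$ preserved by $\phi$. So $\phi$ has the form
\[
(Z,W)=\bigl(\psi(z),\ A(z)w+B(z)\bigr).
\]
The map $\psi$ normalizes the projection of $\g$ to the $z$-line. So it is M\"obius for $\sll_2\ltimes P_n$, and affine in (d). The following fields must belong to $\g$ whenever the corresponding fields in $(z,w)$ do:
\[
\partial_Z=\frac1{\psi'}\Bigl(\partial_z-\frac{A'w+B'}{A}\partial_w\Bigr),\quad f(Z)\partial_W=\frac{f\circ\psi}{A}\partial_w,\quad W\partial_W=\Bigl(w+\frac BA\Bigr)\partial_w.
\]

For $\sll_2\ltimes P_n$, compose with an element of $A_n$ to arrange that $\psi(z)=z$. Then $A^{-1}P_n=P_n$, so $A$ is constant. The fields $\partial_Z$ and $Z^2\partial_Z+nZW\partial_W$ give $B'\in P_n$ and $nzB-z^2B'\in P_n$. Hence $B\in P_n$ and $\phi\in A_n$. For $n=0$, note that $A_0\subset\Aut Q$.

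In (d), write $\psi=\omega z+b$. The formulas give $A=\mu e^{az}$ and $(\omega_*D)_a=D$. For $\g_D$ they also give $a=0$ and $B'\in V_D$. We then put $D'=D+[0]$. For $\g'_D$, the coordinate change $w\mapsto e^{-\lambda z}w$ replaces $D$ by $D_\lambda$, so we may assume from the start that the points of $D$ sum to zero. This forces $a=0$, and $W\partial_W$ gives $B\in V_D$. We then put $D'=D$.

In both cases $\phi=(\omega z+b,\mu w+B(z))$, with $\omega_*D'=D'$ and $B\in V_{D'}$. If $D'$ has a nonzero point, the group $R$ of all $\omega$ preserving $D'$ is finite, and $\phi\in G_{D'}^R$. Otherwise $D'=k[0]$ and $\phi\in A_k$.
\end{proof}

\begin{remark}\label{rem:lift}
The map $\tilde X\to\hat X$ is a covering of an open orbit $X_0$ of the identity component of $\tilde G$. So the $(G,X)$-structures on $S$ are obtained as follows. Take the developing maps of $(\hat G,\hat X)$-structures with image in $X_0$, lift them to $\tilde X$, and keep the lifts on which $\Gamma$ acts through $\tilde G$. Theorem~\ref{thm:exotic} carries this out for $G_D\subset G'_D$.
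\end{remark}

\section{There are no others}

\begin{proof}[Proof of theorems~\ref{thm:exotic} and~\ref{thm:On}]
Theorem~\ref{thm:exotic} follows from propositions~\ref{prop:fol}(1) and~\ref{prop:tri}. For theorem~\ref{thm:On}, proposition~\ref{prop:hopf} handles Hopf surfaces. On every other surface, proposition~\ref{prop:fol}(2) identifies the foliation, and proposition~\ref{prop:tri} or~\ref{prop:ell} identifies the structure. Examples~\ref{ex:normal}, \ref{ex:ell} and~\ref{ex:hopf} show that all of the listed structures exist.
\end{proof}

\begin{proof}[Proof of theorem~\ref{thm:quadric}]
The two rulings of $Q$ split the tangent bundle into line bundles, on a covering of $S$ of degree at most two. Beauville \cite[Theorem C]{Beauville} proved that a compact complex surface with such a splitting is either a Hopf surface, or has universal covering space a product $U\times U'$ of Riemann surfaces which realizes the given splitting. Proposition~\ref{prop:hopf} handles the first case.

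In the second case $\delta=(z(s),w(t))$, after exchanging the factors of $Q$ if necessary. The group $\Gamma$ acts by M\"obius maps on the factors, possibly exchanging them. So $\delta$ is equivariant exactly when the sum of the two Schwarzians is invariant.
\end{proof}

\begin{proof}[Proof of theorem~\ref{thm:main}]
Combine proposition~\ref{prop:models} with theorems~\ref{thm:exotic}, \ref{thm:On} and~\ref{thm:quadric}. By \cite{BHPV,Inoue,Teleman}, the non-K\"ahler surfaces with $c_2=0$ are the Kodaira, Inoue and Hopf surfaces, and the properly elliptic surfaces with $c_2=0$ and $b_1$ odd. For existence, use $\delta=(s,t)$ on triangular surfaces, and examples~\ref{ex:ell} and~\ref{ex:hopf} on the others.
\end{proof}

\begin{proof}[Proof of theorem~\ref{thm:cartan}]
Clearly (2) implies (1). The surfaces in (3) have a projective structure, a quadric structure or an $\OO(n)$-structure, so (3) implies (2).

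Assume (1). By proposition~\ref{prop:models}, we may take the model to be of one of the four kinds. For $\OO(n)$ and the exotic models, $S$ is on the list of lemma~\ref{lem:surfaces}. The K\"ahler surfaces on that list are tori, bielliptic surfaces and properly elliptic surfaces. They are quotients of products as in (3), by lemma~\ref{lem:tau} in the last case. The others are non-K\"ahler with $c_2=0$.

For $Q$, the tangent bundle splits on a covering of degree at most two, and Beauville's theorem gives (3). For $\PP^2$, the surface has a holomorphic projective connection. By \cite{KO,IKO}, it is then $\PP^2$, a ball quotient, or on the list of lemma~\ref{lem:surfaces}.
\end{proof}

\begin{remark}\label{rem:conj}
A torus has a translation invariant Cartan geometry with any given model: take the trivial $H$-bundle and a constant $\g$-valued $1$-form inducing an isomorphism onto $\g/\mathfrak h$. But it has no $(G_D,\C^2)$-structure unless $0$ lies in $D$, as McKay \cite{McKay} already showed. So the model cannot be kept fixed in theorem~\ref{thm:cartan}.
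\end{remark}

\section{Conclusion}

Every holomorphic locally homogeneous structure on a compact complex surface induces either a projective structure or one of the explicit structures of theorems~\ref{thm:exotic}, \ref{thm:On} and~\ref{thm:quadric}. Among non-K\"ahler surfaces, such a structure exists exactly when the Euler characteristic vanishes. We have not tabulated the lifts of remark~\ref{rem:lift} for each smaller model. For Cartan geometries with curvature, we have classified the underlying surfaces but not the geometries.

\begin{thebibliography}{99}
\bibitem{BHPV} W. Barth, K. Hulek, C. Peters and A. Van de Ven, \emph{Compact complex surfaces}, 2nd ed., Springer, 2004.
\bibitem{Beauville} A. Beauville, \emph{Complex manifolds with split tangent bundle}, in Complex analysis and algebraic geometry, de Gruyter, 2000, 61--70.
\bibitem{BDtori} I. Biswas and S. Dumitrescu, \emph{Holomorphic Cartan geometries on complex tori}, arXiv:1710.05874.
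\bibitem{BDsurvey} I. Biswas and S. Dumitrescu, \emph{Holomorphic $G$-structures and foliated Cartan geometries on compact complex manifolds}, arXiv:2107.00902.
\bibitem{Bott} R. Bott, \emph{On a topological obstruction to integrability}, Proc. Sympos. Pure Math. 16, Amer. Math. Soc., 1970, 127--131.
\bibitem{Boureau} P. Boureau, \emph{Normal forms and geometric structures on Hopf manifolds}, arXiv:2501.10346.
\bibitem{Brunella} M. Brunella, \emph{Feuilletages holomorphes sur les surfaces complexes compactes}, Ann. Sci. \'Ecole Norm. Sup. 30 (1997), 569--594.
\bibitem{DG} B. Deroin and A. Guillot, \emph{Foliated affine and projective structures}, arXiv:2104.04878.
\bibitem{DM} S. Dumitrescu and B. McKay, \emph{Symmetries of holomorphic geometric structures on tori}, arXiv:1509.01145.
\bibitem{FMP} G. Fazoli, C. Melo and J. V. Pereira, \emph{Transversely projective structures on smooth foliations on surfaces}, arXiv:2405.02273.
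\bibitem{GS} V. Guillemin and S. Sternberg, \emph{Remarks on a paper of Hermann}, Trans. Amer. Math. Soc. 130 (1968), 110--116.
\bibitem{Inoue} M. Inoue, \emph{On surfaces of class $VII_0$}, Invent. Math. 24 (1974), 269--310.
\bibitem{IKO} M. Inoue, S. Kobayashi and T. Ochiai, \emph{Holomorphic affine connections on compact complex surfaces}, J. Fac. Sci. Univ. Tokyo 27 (1980), 247--264.
\bibitem{Klingler} B. Klingler, \emph{Structures affines et projectives sur les surfaces complexes}, Ann. Inst. Fourier 48 (1998), 441--477.
\bibitem{KO} S. Kobayashi and T. Ochiai, \emph{Holomorphic projective structures on compact complex surfaces} I, II, Math. Ann. 249 (1980), 75--94; 255 (1981), 519--521.
\bibitem{KOquadric} S. Kobayashi and T. Ochiai, \emph{Holomorphic structures modeled after hyperquadrics}, T\^ohoku Math. J. 34 (1982), 587--629.
\bibitem{Kodaira} K. Kodaira, \emph{On the structure of compact complex analytic surfaces} II, Amer. J. Math. 88 (1966), 682--721.
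\bibitem{Lie} S. Lie, \emph{Gesammelte Abhandlungen}, vol. 5, Teubner, 1924, 767--773.
\bibitem{Madera} M. Madera, \emph{Holomorphic geometric structures on Hopf manifolds}, arXiv:2501.11364.
\bibitem{McKayRuled} B. McKay, \emph{Holomorphic Cartan geometries on uniruled surfaces}, arXiv:1105.4732.
\bibitem{McKay} B. McKay, \emph{Exotic geometric structures on Kodaira surfaces}, arXiv:1201.4278.
\bibitem{McKayHom} B. McKay, \emph{Complex homogeneous surfaces}, arXiv:1406.2487.
\bibitem{MP} B. McKay and A. Pokrovskiy, \emph{Locally homogeneous structures on Hopf surfaces}, arXiv:0910.0369.
\bibitem{Olver} P. J. Olver, \emph{Equivalence, invariants, and symmetry}, Cambridge Univ. Press, 1995.
\bibitem{Sharpe} R. W. Sharpe, \emph{Differential geometry: Cartan's generalization of Klein's Erlangen program}, Springer, 1997.
\bibitem{Teleman} A. Teleman, \emph{Projectively flat surfaces and Bogomolov's theorem on class $VII_0$ surfaces}, Internat. J. Math. 5 (1994), 253--264.
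\bibitem{Wall} C. T. C. Wall, \emph{Geometric structures on compact complex analytic surfaces}, Topology 25 (1986), 119--153.
\bibitem{Zhao} S. Zhao, \emph{Uniqueness of birational structures on Inoue surfaces}, arXiv:1909.13266.
\end{thebibliography}

\end{document}
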